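\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{openproblem}[definition]{Open Problem}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mk}[1]{\underline{#1}}
\newcommand{\br}[1]{\langle #1 \rangle}

\allowdisplaybreaks

\begin{document}

\title{Special Jordan quadruple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the polynomial identities of the Jordan tetrad $\{a,b,c,d\} = abcd + dcba$ in all degrees, over every field of characteristic not 2.
They follow from the identities of degrees 4 and 7, which define the Jordan quadruple systems of Bremner and Madariaga, and one explicit identity of degree 10, which cannot be omitted.
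Moreover, a Jordan quadruple system embeds in an associative algebra if and only if it satisfies this identity.
For the $m$-tad with $m = 8, 12, 16, \dots$ the identities of degrees $m$ and $2m-1$ already suffice.
As an application we find the universal associative envelopes of four infinite families of matrix systems.
For the anti-tetrad, and for the tetrad in characteristic 2, we show that no set of identities characterizes the special systems.
\end{abstract}

\maketitle

\section{Introduction}

This paper answers two questions about the tetrad $\{a,b,c,d\} = abcd + dcba$: which identities it satisfies in associative algebras, and which abstract quadrilinear operations can be realized by it.

\subsection{Motivation}

The $m$-tad is the operation $\{a_1,\dots,a_m\} = a_1 \cdots a_m + a_m \cdots a_1$.
The case $m = 2$ leads to Jordan algebras.
Glennie \cite{Glennie} found identities of degrees 8 and 9 for this operation which the Jordan axioms do not imply.
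Cohn \cite{Cohn} showed that even the set of all its identities does not guarantee an embedding into an associative algebra, since a quotient of a special Jordan algebra can be exceptional.
The case $m = 3$ leads to Jordan triple systems, where again there are identities beyond the axioms \cite{LM}.

The case $m = 4$ is distinguished by another theorem of Cohn \cite{Cohn}: the reversible elements of a free associative algebra are generated by the variables under the Jordan product and the tetrad.
Bremner and Madariaga \cite{BM} studied the tetrad on its own.
Using computer algebra, they found generators for its identities in degrees 4 and 7, and took these as the axioms of Jordan quadruple systems (JQS).
They showed that new identities appear in degree 10, computed their multiplicities, and asked for a minimal set of generators \cite[Open Problem 4.4]{BM}.
We know of no earlier result on the identities of higher degree.

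\begin{definition}
An \textbf{$m$-system} is a vector space with an $m$-linear operation such that $\{a_1,\dots,a_m\} \equiv \{a_m,\dots,a_1\}$.
It is \textbf{special} if it is isomorphic to a subspace of an associative algebra closed under the $m$-tad.
A \textbf{JQS} is a 4-system satisfying the multilinear identities of degree 7 of the tetrad.
\end{definition}

In characteristic 0 this agrees with the original definition of JQS, by \cite[Theorem 3.2]{BM}.
Corollary \ref{quadratic} gives explicit axioms in every characteristic other than 2.

\begin{theorem} \label{main}
Let $Q$ be a JQS over a field of characteristic not 2. The following are equivalent:
\begin{enumerate}
\item[(a)] $Q$ is special;
\item[(b)] $Q$ satisfies the multilinear identity $J \equiv 0$ of degree 10 in Definition \ref{defJ};
\item[(c)] $Q$ is isomorphic to the space of all symmetric elements of degree 1 in a $\mathbb{Z}/3$-graded associative algebra with a degree-preserving involution.
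\end{enumerate}
In particular, every identity of the tetrad follows from the JQS axioms and $J$.
The identity $J$ does not follow from the JQS axioms.
\end{theorem}

Thus the special JQS form a finitely based variety, and the bound 10 on the degree is optimal.
For longer operations, no analogue of $J$ is needed.

\begin{theorem} \label{mainm}
Let $m \ge 8$ be divisible by 4. Over a field of characteristic not 2, an $m$-system is special if and only if it satisfies the multilinear identities of degree $2m-1$ of the $m$-tad.
\end{theorem}

The last sentence of Theorem \ref{main} rests on the computation in \cite{BM}.
None of our other results depends on a machine computation.

\subsection{Outline}

In \S\ref{secmethods} we express long reversible elements through the $m$-tad, by a sign argument modelled on the proof of Cohn's theorem on reversible elements.
In \S\ref{secall} we prove that no new identities occur in degrees $\ge 2m+5$.
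The strategy of separating disjoint from overlapping relations is familiar from the diamond lemma \cite{Bergman}, although we use no monomial order.
In \S\ref{sec10} we reduce the identities of degree 10 to one.
In \S\ref{secU} we prove the embedding theorem, which completes the proofs of Theorems \ref{main} and \ref{mainm}, and apply it to universal envelopes.
In \S\ref{secanti} we show that the embedding theorem fails for the anti-tetrad and in characteristic 2.
Whether the identities are finitely based in those cases remains open.

\subsection{Conventions}

Until \S\ref{secanti}, the field $\F$ has characteristic not 2 and $m$ is a positive multiple of 4.
A positive integer $n$ is \textbf{admissible} if $n \equiv 1 \pmod{m-1}$.
We write $|w|$ for the length of a word $w$ and $w^*$ for its reverse.
Maps defined on words are extended linearly.

Let $P$ be the free $m$-system on $X = \{x_1,x_2,\dots\}$, and let $E\colon P \to \F\br{X}$ be the expansion map, which evaluates the operation as the $m$-tad.
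Every element of $E(P)$ is fixed by $*$.
An \textbf{identity} is an element of $\ker E$.
The \textbf{consequences} of a set of identities are the elements of the ideal of $P$ generated by their substitution instances.
Since the symmetry is built into $P$, there are no nonzero multilinear identities of degree 1 or $m$.

\section{Combinatorial methods for polynomial identities} \label{secmethods}

In \S\S\ref{secmethods}--\ref{sec10}, words in $X$ have no repeated variables, and the factors of a product involve disjoint sets of variables.

\subsection{Reversals}

For $1 \le k \le n-m+1$, let $r_k \in S_n$ reverse the interval $k,\dots,k+m-1$.
For a word $w$ of length $n$, we write $r_k w$ for the result of reversing the letters in these positions.

\begin{lemma} \label{alt}
If $n \ge m+2$ then the $r_k$ generate the alternating group $\mathrm{Alt}_n$, and some product of an odd number of them equals 1.
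\end{lemma}

\begin{proof}
Each $r_k$ is a product of $m/2$ transpositions, so it is even.
Let $G$ be the group of products of an even number of the $r_k$.
We have $r_k r_{k+1} = c_k^{\pm 2}$, where $c_k$ is the cycle $(k,k+1,\dots,k+m)$.
Since $m+1$ is odd, $c_k \in G$.
For $1 \le k \le n-m-1$, the group $G$ therefore contains the 3-cycle $c_k c_{k+1}^{-1} = (k,k+1,k+m+1)$.
Conjugating by powers of $c_{k+1}$ gives $(k,j+1,j) \in G$ for $k < j \le k+m$.
These 3-cycles generate the alternating group on $k,\dots,k+m+1$.
Hence $G = \mathrm{Alt}_n$.
In particular $r_1 \in G$, which gives a relation of odd length.
\end{proof}

\subsection{Marked words}

\begin{definition}
A \textbf{marked word} $u\mk{w}v$ is a word in which one factor $w$ of length $m$ is underlined. Its degree is $|uwv|$. We set
\[
\partial( u\mk{w}v ) = uwv + uw^*v, \qquad ( u\mk{w}v )^* = v^*\mk{w^*}u^*.
\]
A \textbf{syzygy} is a linear combination $s$ of marked words in the same variables with $\partial s = 0$.
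\end{definition}

The map $\partial$ commutes with $*$ and with multiplication by words on either side.
So if $s$ is a syzygy, then so are $s^*$ and $usv$.

Fix a relation of odd length $\ell$ from Lemma \ref{alt} with $n = m+2$.
For any word $w$ of length $m+2$ it gives a sequence $w = w_0, w_1, \dots, w_\ell = w$ in which each step reverses a factor of length $m$.
Let $\xi_i$ be $w_{i-1}$ with this factor marked, so that $\partial \xi_i = w_{i-1} + w_i$.
We define $\rho(w) = \frac12 \sum_{i=1}^\ell (-1)^{i-1} \xi_i$.
Since $\ell$ is odd,
\begin{equation} \label{section}
\partial \rho(w) = w.
\end{equation}
For $m = 4$ we make the following choice, in which reversing the marked factor of each term gives the word of the next term, cyclically:
\begin{align*}
2\rho(abcdef) = {}
& \mk{abcd}ef - d\mk{cbae}f + \mk{deab}cf - ba\mk{edcf} + \mk{bafc}de \\
& - c\mk{fabd}e + cd\mk{bafe} - c\mk{defa}b + \mk{cafe}db - e\mk{facd}b \\
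& + \mk{edca}fb - ac\mk{defb} + a\mk{cbfe}d - ae\mk{fbcd} + a\mk{edcb}f.
\end{align*}

\subsection{Long brackets}

\begin{definition} \label{defbracket}
For admissible $n$ we define a multilinear element $\br{x_1 \cdots x_n} \in P$ by recursion.
Put $\br{x_1} = 2x_1$ and $\br{x_1 \cdots x_m} = \{x_1,\dots,x_m\}$.
For marked words of admissible degree $n \ge m$, use the bracket of length $n-m+1$ to define
\[
\psi( u\mk{w}v ) = \br{ u \{w\} v },
\]
where $\{w\}$ counts as one argument.
For $n \ge 2m-1$, put
\[
\br{uw} = \psi( u \rho(w) ) \qquad ( |w| = m+2, \; |uw| = n ).
\]
We write $\psi_k(w)$ for the value of $\psi$ on $w$ with positions $k,\dots,k+m-1$ marked.
\end{definition}

By substitution, the brackets can be evaluated on sequences of elements of any $m$-system.
Induction on $n$, using \eqref{section}, gives
\begin{equation} \label{expand}
E\psi(\xi) = \partial\xi + (\partial\xi)^*, \qquad E\br{w} = w + w^*.
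\end{equation}
In particular, the multilinear part of $E(P)$ in $x_1,\dots,x_n$ has dimension $n!/2$ for every admissible $n > 1$.

\begin{lemma} \label{rules}
Suppose that the $m$-system $Q$ satisfies all multilinear identities of degree $\le N$.
Let $u,w,v$ be sequences of elements of $Q$ such that $|w|$ and $|uwv|$ are admissible and at most $N$. Then
\begin{equation} \label{rule}
\br{w} = \br{w^*}, \qquad \br{ u \br{w} v } = \br{uwv} + \br{uw^*v}.
\end{equation}
\end{lemma}

\begin{proof}
Replace the entries by distinct variables. By \eqref{expand}, the two sides of each equation have the same expansion.
\end{proof}

\section{Identities in all degrees} \label{secall}

Fix an admissible $n \ge 2m-1$, and let $n' = n-m+1$ be the preceding admissible integer.
For $f,g \in P$ we write $f \sim g$ if $f-g$ is a consequence of the multilinear identities of degree $\le n'$.
Thus \eqref{rule} holds modulo $\sim$ with $N = n'$.

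\begin{lemma} \label{tools}
In degree $n$ the following hold, where $\xi,\eta$ are marked words and $u,v$ are words.
\begin{enumerate}
\item[(i)] $\psi(\xi^*) \sim \psi(\xi)$.
\item[(ii)] $\psi( \xi \cdot \partial\eta ) \sim \psi( \partial\xi \cdot \eta )$.
\item[(iii)] If $\zeta$ is a syzygy of degree $n'$, then $\psi( u\zeta v ) \sim -\psi( u\zeta^* v )$.
\item[(iv)] For every multilinear identity $f$ there is a syzygy $s$ with $f \sim \psi(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is the first rule in \eqref{rule}, together with $\{w\} = \{w^*\}$.

(ii) Let $\xi = u\mk{w}v$ and $\eta = u'\mk{w'}v'$, and consider $\br{ u\{w\}v u'\{w'\}v' }$.
Applying the second rule to $\{w'\}$ gives the left side, and applying it to $\{w\}$ gives the right side.
In each case the resulting brackets have $n'$ arguments.

(iii) Applying the second rule to each term of $\zeta$ gives
\[
\br{ u \, \psi(\zeta) \, v } \sim \psi( u\zeta v ) + \psi( u\zeta^* v ).
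\]
By \eqref{expand}, $\psi(\zeta)$ is a multilinear identity of degree $n'$, so the left side is $\sim 0$.

(iv) Every multilinear monomial of degree $n$ has an innermost operation.
It is therefore obtained from a multilinear monomial $g$ of degree $n'$ by replacing one variable by $\{w\}$ for some word $w$.
Since $Eg$ is fixed by $*$, we have $g \sim \frac12\br{Eg}$.
Hence $f \sim \psi(t)$ for some linear combination $t$ of marked words.
Put $s = \frac12( t + t^* )$.
Then $f \sim \psi(s)$ by (i), and $0 = Ef = E\psi(s) = 2\partial s$ by \eqref{expand}.
\end{proof}

\begin{corollary} \label{quadratic}
The multilinear identities of degree $2m-1$ are spanned by
\[
G_k(w) = \psi_k(w) - \br{ w + r_k w } \qquad ( |w| = 2m-1, \; 1 \le k \le m ).
\]
\end{corollary}

\begin{proof}
These are identities by \eqref{expand}.
For $n = 2m-1$ the relation $\sim$ is equality.
If $s$ is a syzygy, then $\psi(s) = \psi(s) - \br{\partial s}$ is a linear combination of the $G_k(w)$.
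Now apply Lemma \ref{tools}(iv).
\end{proof}

The next lemma is the main step.
A short syzygy contributes nothing when $m+2$ letters stand on one side of it, and reversals move it into such a position.

\begin{lemma} \label{local}
Assume $n \ge 2m+5$. If $s$ is a syzygy of degree $m+3$ and $usv$ has degree $n$, then $\psi(usv) \sim 0$.
\end{lemma}

\begin{proof}
Put $N = n-m-3 \ge m+2$ and $h = N-m+1 \ge 3$.
Call $p \in \{0,\dots,N\}$ \emph{good} if the conclusion holds for all $s,u,v$ with $|u| = p$ and $|v| = N-p$.

A word $v$ of length $N \ge m+2$ has the form $\partial\eta$ by \eqref{section}.
Lemma \ref{tools}(ii) gives $\psi(sv) \sim \psi( \partial s \cdot \eta ) = 0$.
Thus 0 is good, and by Lemma \ref{tools}(i) so is $N$.

Suppose that $0 \le j \le m-1$ and $j \le p \le j+h$.
We can then write $u = u_1u_2$ and $v = v_1v_2$ with $|u_1| = j$ and $|v_2| = m-1-j$.
The syzygy $u_2 s v_1$ has degree $n'$, so Lemma \ref{tools}(iii) gives
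\[
\psi(usv) \sim -\psi( u_1 v_1^* \, s^* \, u_2^* v_2 ), \qquad |u_1v_1^*| = 2j+h-p.
\]
Let $\sigma_j(p) = 2j+h-p$, which is the reflection of the interval $[j,j+h]$.
We have shown that a point $p$ of this interval is good if and only if $\sigma_j(p)$ is good.
In particular $h = \sigma_0(0)$ is good.

For $0 \le p \le N-2$, take $j = \min(p,m-2)$.
Then $j \le p \le j+h-1$, so $\sigma_j(p)$ lies in $[j+1,j+h]$, and $\sigma_{j+1}\sigma_j(p) = p+2$.
Hence goodness depends only on the parity of $p$.
The good numbers $h$ and $N$ differ by the odd number $m-1$, so every $p$ is good.
\end{proof}

\begin{theorem} \label{bound}
Every multilinear identity of the $m$-tad is a consequence of the multilinear identities of degree at most $2m+4$.
These have degrees 7 and 10 if $m = 4$, and degree $2m-1$ if $m \ge 8$.
\end{theorem}

\begin{proof}
By induction it suffices to show that $f \sim 0$ for every multilinear identity $f$ of degree $n \ge 2m+5$.
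For $0 \le p \le n-m-2$, define a map on words of length $n$ by
\[
\Phi_p(uwv) = \psi( u\rho(w)v ) \qquad ( |u| = p, \; |w| = m+2 ).
\]
Write a word of length $m+3$ as $w'y = xw''$, where $x,y$ are letters.
By \eqref{section}, $\rho(w')y - x\rho(w'')$ is a syzygy of degree $m+3$.
Lemma \ref{local} shows that $\Phi_p(z) \sim \Phi_{p+1}(z)$ for every word $z$, and hence $\Phi_p(z) \sim \Phi_0(z)$ for all $p$.

Any marked word of degree $n$ has the form $\xi = u\xi_0v$, where $\xi_0$ is marked of degree $m+2$.
The difference $\xi_0 - \rho(\partial\xi_0)$ is a syzygy.
Attaching to it one adjacent letter of $u$ or $v$ and applying Lemma \ref{local}, we obtain
\[
\psi(\xi) \sim \psi( u \, \rho(\partial\xi_0) \, v ) = \Phi_{|u|}(\partial\xi) \sim \Phi_0(\partial\xi).
\]
By linearity $\psi(s) \sim 0$ for every syzygy $s$ of degree $n$, and Lemma \ref{tools}(iv) gives $f \sim 0$.
The last statement holds because the admissible degrees are $1, m, 2m-1, 3m-2, \dots$.
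\end{proof}

\section{One special identity in degree 10 for the tetrad} \label{sec10}

In this section $m = 4$ and $n = 10$, so $\sim$ is congruence modulo the JQS axioms.

\begin{definition} \label{defJ}
For a word $w$ of length 10 and $1 \le k \le 7$, put
\[
\Delta(w) = \tfrac14 \br{ (2 + r_1 - r_7)( w + w^* ) }, \qquad
J_k(w) = \psi_k(w) - \Delta( w + r_kw ).
\]
Writing each word as the sequence of subscripts of its variables, we define
\begin{align*}
J = {} & J_4(1,2,3,4,5,6,7,8,9,10) + J_2(8,1,2,7,4,9,3,6,10,5) \\
& + J_3(8,9,3,6,10,5,1,2,7,4).
\end{align*}
\end{definition}

Since $(r_kw)^* = r_{8-k}w^*$, the element $(r_1-r_7)(w+w^*)$ changes sign under $*$.
Hence $E\Delta(w) = w+w^*$ by \eqref{expand}, and so $J_k(w)$ and $J$ are identities of the tetrad.

\begin{lemma} \label{Jsym}
For every word $w$ of length 10 we have:
\begin{enumerate}
\item[(i)] $J_k(r_kw) = J_k(w)$ and $J_{8-k}(w^*) \sim J_k(w)$;
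\item[(ii)] $J_1(w) \sim 0$ and $J_7(w) \sim 0$;
\item[(iii)] $J_k(r_7w) \sim -J_k(w)$ for $k = 2,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the symmetry of the operation, Lemma \ref{tools}(i), and $\Delta(w^*) = \Delta(w)$.
For $k \le 3$ the reversals $r_k$ and $r_7$ have disjoint supports, and Lemma \ref{tools}(ii) gives
\begin{equation} \label{commute}
\psi_k( w + r_7w ) \sim \psi_7( w + r_kw ).
\end{equation}
Write $w = uv$ with $|u| = 4$. By Definition \ref{defbracket} and Lemma \ref{tools}(ii),
\begin{equation} \label{first}
\br{ w + r_1w } = \psi( \partial\mk{u} \cdot \rho(v) ) \sim \psi( \mk{u}v ) = \psi_1(w).
\end{equation}
Put $y = (1+r_1)w$ and $z = (1+r_1)(1+r_7)w$.
From \eqref{commute}, \eqref{first} and Lemma \ref{tools}(i) we get
\[
\br{z} \sim \psi_1( w + r_7w ) \sim \psi_7( w + r_1w ) \sim \psi_1( w^* + r_7w^* ) \sim \br{z^*}.
\]
Since $r_1y = y$ and $r_7y^* = y^*$, it follows that
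\[
4\Delta(y) = \br{ (3-r_7)y } + \br{ (1+r_1)y^* } = 4\br{y} - \br{z} + \br{z^*} \sim 4\psi_1(w).
\]
Thus $J_1(w) \sim 0$, and (i) gives the same for $J_7$.
Finally, for $k = 2,3$, equation \eqref{commute} gives $J_k( w + r_7w ) \sim J_7( w + r_kw ) \sim 0$.
\end{proof}

\begin{theorem} \label{single}
Every multilinear identity of degree 10 for the tetrad is a consequence of the JQS axioms and $J$.
\end{theorem}

\begin{proof}
Let $W$ be the multilinear component of $P$ in $x_1,\dots,x_{10}$, modulo the consequences of the JQS axioms and $J$.
The group $S_{10}$ acts on $W$ by renaming the variables.
Let $f_4,f_2,f_3 \in W$ be the classes of the three terms of $J$, so that $f_4 + f_2 + f_3 = 0$.
For a syzygy $s$, the element $\psi(s) = \psi(s) - \Delta(\partial s)$ is a linear combination of the $J_k(w)$.
By Lemma \ref{tools}(iv) and Lemma \ref{Jsym}(i,ii), it suffices to prove that $f_2 = f_3 = f_4 = 0$.

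Consider the permutations
\begin{alignat*}{2}
\alpha &= (1,4)(2,7), &\qquad \beta &= (3,5)(6,10), \\
\gamma &= (4,7)(5,6), &\qquad \delta &= (1,10)(2,9)(3,8).
\end{alignat*}
On the word defining $f_2$, the renamings $\alpha,\beta$ act as $r_2,r_7$ respectively.
On the word defining $f_3$ they act as $r_7,r_3$.
On the word defining $f_4$, the renamings $\gamma$ and $\gamma\delta$ act as $r_4$ and $*$.
Lemma \ref{Jsym} therefore gives
\[
\alpha f_2 = f_2, \quad \beta f_2 = -f_2, \quad
\alpha f_3 = -f_3, \quad \beta f_3 = f_3, \quad
\gamma f_4 = \delta f_4 = f_4.
\]
So $\theta = \alpha\beta$ changes the signs of $f_2$ and $f_3$, and hence also that of $f_4 = -f_2-f_3$.
Composing from right to left, we find
\[
\pi = \gamma\delta \, \theta \, \delta \, \theta \, \gamma \, \theta = (1,2,5,8,6)(3,7,9,4,10).
\]
Since $\theta$ occurs three times, $\pi f_4 = -f_4$.
Since $\pi^5 = 1$, this forces $f_4 = 0$.
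Then $f_2 = -f_3$ is both fixed and negated by $\alpha$, so $f_2 = f_3 = 0$.
\end{proof}

\begin{proposition} \label{needed}
The identity $J$ is not a consequence of the JQS axioms.
\end{proposition}

\begin{proof}
By \cite[Theorem 4.3]{BM}, over $\mathbb{Q}$ there are multilinear identities of degree 10 which do not follow from those of lower degree.
By Corollary \ref{quadratic}, the multilinear consequences of the JQS axioms in degree 10 are spanned by the elements obtained by composing some $G_k(w)$ with one more tetrad.
In the monomial basis, these are the rows of a matrix over $\mathbb{Z}[\frac12]$ which does not depend on $\F$.
Its rank over $\F$ is at most its rank over $\mathbb{Q}$.
On the other hand, the space of all multilinear identities of degree 10 has codimension $10!/2$ over every $\F$, by \eqref{expand}.
So new identities exist over $\F$, and Theorem \ref{single} implies the claim.
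\end{proof}

Thus $\{J\}$ is a generating set of the kind sought in \cite[Open Problem 4.4]{BM}.

\section{The embedding theorem; universal associative envelopes} \label{secU}

The universal associative envelope $U(Q)$ of an $m$-system $Q$ is the quotient of the unital tensor algebra $T(Q)$ by the ideal generated by the elements $w + w^* - \{w\}$, where $w$ is a product of $m$ elements of $Q$.
It is graded by length modulo $m-1$, and reversal induces a degree-preserving involution.
We write $H(V)$ for the symmetric elements of a $*$-invariant subspace $V$.

The next argument is a form of Cohn's criterion for a quotient to be special \cite{Cohn}.
It always succeeds here, because all long brackets are polynomials in the operation.

\begin{theorem} \label{embed}
If an $m$-system $Q$ satisfies the multilinear identities of degree at most $2m+4$, then the natural map $\iota\colon Q \to H( U(Q)_1 )$ is an isomorphism.
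\end{theorem}

\begin{proof}
By Theorem \ref{bound}, the rules \eqref{rule} hold in $Q$ for all lengths.
Define a linear map $\phi\colon T(Q) \to Q$ by $\phi(w) = \frac12\br{w}$ if $|w|$ is admissible, and $\phi(w) = 0$ otherwise.
In an element $u( w + w^* - \{w\} )v$, either all terms have admissible length or none has.
So $\phi$ vanishes on this element by \eqref{rule}, and $\phi$ factors through $U(Q)$.
Since $\phi$ is the identity on $Q$, the map $\iota$ is injective.
The space $H( U(Q)_1 )$ is spanned by the elements $w + w^*$ with $|w|$ admissible, and $w + w^* = \iota\br{w}$ by \eqref{expand}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainm}]
In Theorem \ref{main}, (c) implies (a) by definition, and (a) implies (b) because $J$ is an identity.
Theorems \ref{single} and \ref{embed} show that (b) implies (c).
In particular, the free system of the variety defined by the JQS axioms and $J$ is special.
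It therefore satisfies every identity of the tetrad, multilinear or not.
The last assertion is Proposition \ref{needed}.
Theorem \ref{mainm} follows from Theorem \ref{embed}, since $2m+4 < 3m-2$ for $m \ge 8$.
\end{proof}

We return to $m = 4$. Theorem \ref{embed} allows us to recognize an envelope without a Gr\"obner basis.

\begin{proposition} \label{recognize}
Let $\B$ be a unital $\mathbb{Z}/3$-graded associative algebra with a degree-preserving involution, and let $Q = H(\B_1)$.
Assume that $\B$ is spanned by nonempty products of elements of $Q$, and that the commutators $[\B_0,\B]$ generate $\B$ as an ideal.
Then $U(Q) \cong \F \oplus \B$.
\end{proposition}

\begin{proof}
Let $I$ be the ideal of $U(Q)$ generated by $Q$, so that $U(Q) = \F 1 \oplus I$.
Let $K = K_0 \oplus K_1 \oplus K_2$ be the kernel of the natural surjection $I \to \B$.
We must show that $K = 0$.
For $x \in K_1$, Theorem \ref{embed} gives $x + x^* \in K \cap Q = 0$, so $x^* = -x$.

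Since $\B = \B^2$, the space $Q$ is spanned by brackets $\br{w}$ with $|w| \ge 4$, and hence by tetrads.
It follows that $I = I^2$ and $I = Q^kI$ for all $k \ge 1$.

Let $t \in K_0$ and $a,b \in Q$.
Since $at \in K_1$, we have $at = -t^*a$, and therefore $abt = tab$.
So $t$ commutes with all tetrads, which means that $t$ is central.
Now $t^*a = -ta$, and so $t^*x = -tx$ for all $x \in I$.
For $x \in K_1$ we obtain $-tx = (tx)^* = -xt^* = tx$.
Thus $K_0K_1 = 0$.
Given $j$, choose $k$ with $j + k \equiv 1 \pmod 3$; then $K_0K_jI = K_0K_jQ^kI \subseteq K_0K_1I = 0$.

If $y \in I_0$, then $t$ and $ty \in K_0$ are both central, so $t[y,x] = 0$ for all $x \in I$.
Hence $K_0C = 0$, where $C$ is the ideal generated by $[I_0,I]$.
By hypothesis $I = C + K$, and so $K_0I = K_0(C+K)I = 0$.
Choosing $k$ with $j + k \equiv 0 \pmod 3$ now gives $K_jI = K_jQ^kI \subseteq K_0I = 0$.
Therefore $KI = 0$, and applying the involution gives $IK = 0$.

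Finally, let $e \in I$ map to $1 \in \B$.
Then $(ex-x)y = 0$ for all $x,y \in I$, so $e$ is a left identity of $I^2 = I$.
Thus $K = eK = 0$.
\end{proof}

Four families of JQS are introduced in \cite[\S5]{BM}.
The systems $A_n$ and $B_n$ are the spaces of all $n \times n$ matrices and of symmetric $n \times n$ matrices.
For the other two, partition a square matrix into blocks with diagonal sizes $p,q,r \ge 1$, and give block $(i,j)$ the degree $i-j$ modulo 3.
Then $C_{pqr}$ is the component of degree 1.
When $q = r$, transposition followed by interchange of the second and third block rows and columns is a degree-preserving involution, and $D_{pq} = H(C_{pqq})$.

\begin{corollary} \label{envelopes}
Let $R = \F[z]/(z^3-1)$. For $n \ge 2$ and $p,q,r \ge 1$ we have
\begin{alignat*}{2}
U(A_n) &\cong \F \oplus 2\,M_n(R), &\qquad U(B_n) &\cong \F \oplus M_n(R), \\
U(C_{pqr}) &\cong \F \oplus 2\,M_{p+q+r}(\F), &\qquad U(D_{pq}) &\cong \F \oplus M_{p+2q}(\F).
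\end{alignat*}
\end{corollary}

\begin{proof}
Let $M$ be the full matrix algebra containing the system, and give $M \oplus M^{\mathrm{op}}$ the exchange involution.
Give $R$ the trivial involution and put $\deg z = 1$.
For $A_n$, $B_n$, $C_{pqr}$, $D_{pq}$ we take respectively
\[
\B = ( M \oplus M^{\mathrm{op}} ) \otimes R, \qquad M \otimes R, \qquad M \oplus M^{\mathrm{op}}, \qquad M.
\]
In the first two cases $M$ has degree 0, and in the second its involution is transposition.
In each case the system is isomorphic to $H(\B_1)$.
The commutator hypothesis of Proposition \ref{recognize} holds because the matrix unit $e_{11}$ has degree 0 and $[e_{11},e_{12}] = e_{12}$.

Each system generates $M$.
This is clear for the first three.
For $D_{pq}$, let $b$ have the identity matrix in block $(3,2)$, and let $a(Y)$ have $Y$ in block $(1,3)$ and $Y^t$ in block $(2,1)$.
The products $a(Y)b$, $ba(Y)$ and $a(Y)a(Z)$ span the blocks $(1,2)$, $(3,1)$ and $(2,3)$, which generate $M$.

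The systems $A_n$ and $C_{pqr}$ contain matrix units $x,y$ with $xy \ne 0 = yx$.
So the subalgebra of $M \oplus M^{\mathrm{op}}$ generated by the diagonal copy of the system projects onto each simple factor and meets each of them nontrivially.
It is therefore the whole algebra.
Finally, in the first two cases $1 \otimes z \in H(\B_1)$, and its powers span $1 \otimes R$.
Hence Proposition \ref{recognize} applies in all four cases.
\end{proof}

This answers \cite[Open Problems 5.2, 5.4, 5.6, 5.8]{BM}.
It confirms the formulas proposed there for $A_n$ and $B_n$, and corrects the matrix sizes proposed for $C_{pqr}$ and $D_{pq}$.
Elgendy \cite{E1,E2} has also studied JQS.
We have not been able to consult those papers, and claim no priority for the individual formulas in Corollary \ref{envelopes}.

\section{The anti-tetrad and characteristic 2} \label{secanti}

We now consider the anti-tetrad $[a,b,c,d] = abcd - dcba$ over an arbitrary field $\F$.

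\begin{theorem} \label{anti}
Let $Q$ be the quaternary algebra with basis $a,b$ in which
\[
[a,a,a,b] = -[b,a,a,a] = 3b, \qquad [a,a,b,a] = -[a,b,a,a] = b,
\]
and all other products of basis elements are 0.
Then $Q$ satisfies every identity of the anti-tetrad, but does not embed in an associative algebra under the anti-tetrad.
\end{theorem}

\begin{proof}
In an associative algebra containing an element $a$, let $\lambda,\mu$ be the commuting operators of left and right multiplication by $a$.
Put $u = \lambda^3 - \mu^3$ and $v = \lambda\mu(\lambda-\mu)$, so that $[a,a,a,y] = uy$ and $[a,a,y,a] = vy$.

First take the quotient of $\F\br{a,b}$ by all words containing $b$ at least twice.
The ideal generated by $b$ is a free $\F[\lambda,\mu]$-module on $b$, and the subspace $Q' = \F a \oplus \F[u,v]b$ is closed under the anti-tetrad.
The products $u^iv^j$ have distinct leading monomials $\lambda^{3i+2j}\mu^j$, so $u,v$ are algebraically independent.
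Setting $u = 3$ and $v = 1$ defines a surjective homomorphism $Q' \to Q$.
Hence $Q$ satisfies every identity of the anti-tetrad.

If $Q$ were embedded in an associative algebra, then $ub = 3b$ and $vb = b$ would hold there.
Since $(\lambda-\mu)^3 = u - 3v$, we would obtain the contradiction
\[
b = v^3b = \lambda^3\mu^3 (u-3v) b = 0. \qedhere
\]
\end{proof}

Thus the special anti-Jordan quadruple systems do not form a variety, and exceptional ones exist in dimension 2; compare \cite[Open Problem 7.1]{BM}.
In characteristic 2 the tetrad and anti-tetrad coincide, so the restriction on the field in Theorem \ref{main} is necessary.

The reason that the argument of \S\ref{secall} does not extend to the anti-tetrad is visible in the envelope of a system with zero product.
For the tetrad this envelope vanishes in degrees $\ge 6$, by \eqref{section}.

\begin{proposition}
Let $V$ have dimension $p \ge 1$.
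For $n \ge 6$, the component of degree $n$ in $T(V)/( abcd - dcba \mid a,b,c,d \in V )$ has dimension $\binom{n+p-1}{p-1} + \binom{p}{n}$.
\end{proposition}

\begin{proof}
By Lemma \ref{alt}, a basis is indexed by the $\mathrm{Alt}_n$-orbits of words of length $n$ in $p$ letters.
A multiset of letters gives one orbit if some letter is repeated, and two orbits otherwise.
\end{proof}

This algebra is the envelope of the system $D^-_{p1}$ of \cite[\S8]{BM}, which has dimension $p$ and zero product.
The formula $\binom{n+p-1}{p-1}$ of \cite[Conjecture 8.3]{BM} therefore holds for all $n \ge 6$ if and only if $p \le 5$.

We have not settled the following two questions.

\begin{openproblem}
Do the identities of the anti-tetrad have a finite basis?
\end{openproblem}

\begin{openproblem}
Does every simple JQS satisfy $J \equiv 0$?
\end{openproblem}

\end{document}
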